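\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bj}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Rate-Monotonicity Beyond Inversion Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group $G$ and an exponent $p$ form a \emph{rate-monotonic} pair if raising the rates of a symmetric continuous-time random walk on $G$ never moves its distribution at a given time farther from uniform in $\ell^p$. Defant and Ono established this property at even exponents for inversion extensions of abelian groups, and they conjectured it for all groups with an abelian subgroup of index $2$. We disprove the conjecture with a single group that is rate-monotonic only at $p=2$ and $p=\infty$, and we determine its range of validity up to a constant. Let $k(G)$ be the least index of a subgroup that each element of $G$ either centralizes or inverts; inversion extensions have $k(G)\leq2$. We prove that the conjecture holds when $k(G)\leq18$. Conversely, $k(G)$ is bounded by an absolute constant over all finite groups that are rate-monotonic at every even exponent.
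\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $G$ be a finite group with identity $e$. Choose nonnegative rates $\lambda=(\lambda_s)_{s\in G}$ that satisfy $\lambda_s=\lambda_{s^{-1}}$ and whose support generates $G$. The associated walk begins at $e$ and jumps from $g$ to $gs$ at rate $\lambda_s$. Write $d_p^\lambda(t)$ for the $\ell^p$-distance from its law at time $t$ to the uniform law. Following Defant and Ono \cite{DO}, we call $(G,p)$ \emph{rate-monotonic} if $d_p^{\lambda'}(t)\leq d_p^\lambda(t)$ for all $t\geq0$ and all such rates with $\lambda\leq\lambda'$ coordinatewise.

Lyons and White \cite{LW} showed that this property holds when $G$ is abelian or $p\in\{2,\infty\}$. In dihedral groups they found failures near $p=4$ and $p=6$, but none at these values. Defant and Ono explained why. An \emph{inversion extension} is a group with an abelian subgroup of index $2$ that is inverted by every element outside it.

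\begin{theorem}[\cite{DO}]\label{thm:DO}
If $G$ is an inversion extension, then $(G,2m)$ is rate-monotonic for all integers $m\geq1$.
\end{theorem}

They proposed that the inversion hypothesis is unnecessary.

\begin{conjecture*}[\cite{DO}]
The conclusion of Theorem~\ref{thm:DO} holds for every finite group with an abelian subgroup of index $2$.
\end{conjecture*}

\subsection{Main Results}
Call a subgroup $Z\leq G$ \emph{sign-central} if conjugation by each element of $G$ restricts on $Z$ either to the identity or to $z\mapsto z^{-1}$. Such a subgroup is normal and abelian. Let $k(G)$ be the least index of a sign-central subgroup. Inversion extensions have $k(G)\leq2$, and an abelian subgroup of index $2$ forces all irreducible degrees to be at most $2$. Thus, our first result contains Theorem~\ref{thm:DO}.

\begin{maintheorem}\label{thm:A}
Suppose every irreducible complex representation of $G$ has degree at most $2$, and suppose $k(G)\leq18$. Then $(G,2m)$ is rate-monotonic for all integers $m\geq1$.
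\end{maintheorem}

For an automorphism $\sigma$ of a finite abelian group $A$, let $A^\pm=\{a:\sigma(a)=a^{\pm1}\}$, and define the \emph{defect}
\[\df(\sigma)=\min\{[A:A^+],[A:A^-]\}.\]
When $A$ has index $2$ in $G$ and $G\setminus A$ acts on it by $\sigma$, Theorem~\ref{thm:A} applies if $\df(\sigma)\leq9$. This covers the semidihedral and modular $2$-groups. It also covers the product of a dihedral group $D_n$ of order $2n$ with an abelian group $B$ whenever $n\leq10$ or $|B|\leq9$. Since $a^{-1}\sigma(a)\in A^-$, we have $[A:A^+][A:A^-]\leq|A|$, so the conjecture is true for all groups of order less than $200$.

In general, however, the conjecture fails for every $m\geq2$. Let $C_n$ denote the cyclic group of order $n$.

\begin{maintheorem}\label{thm:B}
Let $n\geq2^{40}$ be a multiple of $5$. The group
\[G=\big((C_n\times C_2)\wr C_2\big)\times C_2\times C_2\]
has an abelian subgroup of index $2$. For $p\in[1,\infty]$, the pair $(G,p)$ is rate-monotonic if and only if $p\in\{2,\infty\}$.
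\end{maintheorem}

The next theorem shows that a bound on $k(G)$ is necessary. It applies to arbitrary finite groups.

\begin{maintheorem}\label{thm:C}
There is an integer $m_0$ with the following property. For each integer $m\geq m_0$, there is a constant $K_m$ such that $k(G)\leq K_m$ whenever $(G,2m)$ is rate-monotonic.
\end{maintheorem}

Hence, a group with an abelian subgroup of index $2$ satisfies the conjecture if $k(G)\leq18$ and violates it if $k(G)>K_{m_0}$. One might hope to take $m_0=2$, but this is impossible.

\begin{maintheorem}\label{thm:D}
Let $G=C_8^n\rtimes C_2$, where $C_2$ acts by $a\mapsto a^3$. Then $k(G)\geq2^n$, and $(G,4)$ is rate-monotonic.
\end{maintheorem}

\begin{remark}\label{rem:limits}
We do not obtain an exact classification. We do not claim that $18$ is optimal, and we do not estimate $m_0$ or $K_m$. The hypothesis on degrees in Theorem~\ref{thm:A} cannot be dropped: the group $A_4\times C_2^{13}$ has $k(G)\leq12$ but fails for every $m\geq2$, as we note after Lemma~\ref{lem:fixed}.
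\end{remark}

\subsection{Relation to Prior Work}
Failure at an even exponent was already known for $(S_5,4)$ \cite{LW}, but $S_5$ lies outside the conjecture. Defant and Ono proved that each real $p>1$ other than an even integer fails for some dihedral group depending on $p$. We follow them in reducing rate-monotonicity to an inequality for positive elements of the group algebra (Lemma~\ref{lem:criterion}), and in seeking counterexamples near elements for which that inequality is an equality. The case $p=1$ of Theorem~\ref{thm:B} is deduced from an example of Lyons and White.

The proof of Theorem~\ref{thm:DO} in \cite{DO} relies on the equality of the two diagonal entries in each Fourier block, which is special to inversion extensions. We use instead Carlson's inequality for the logarithmic mean \cite{Carlson}, together with a smoothness estimate for the $\ell^{2m}$-norm. The proof of Theorem~\ref{thm:C} uses Riesz products, the majorant argument of Hardy and Littlewood \cite{HL}, and classical finite group theory, including a theorem of Isaacs and Passman \cite{IP}.

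\subsection{Outline}
Section~\ref{sec:criterion} sets up the infinitesimal criterion. We prove Theorems~\ref{thm:A} and~\ref{thm:D} in Section~\ref{sec:positive}, Theorem~\ref{thm:B} in Section~\ref{sec:example}, and Theorem~\ref{thm:C} in Section~\ref{sec:converse}.

\section{An Infinitesimal Criterion}\label{sec:criterion}

We write the coefficients of $x\in\R[G]$ as $x(g)$. Let $x^*=\sum x(g)g^{-1}$, let $\tau(x)=x(e)$, and let $\langle x,y\rangle=\tau(x^*y)=\sum x(g)y(g)$. All norms use counting measure, and $\|\cdot\|=\|\cdot\|_2$. An element is \emph{positive} if left multiplication by it is self-adjoint and positive semidefinite. For $\Omega\subseteq G$, put $\one_\Omega=\sum_{g\in\Omega}g$. For a subgroup $H$, put $\pi_H=\one_H/|H|$, and let $\pi=\pi_G$. Let $\Delta_s=e-(s+s^{-1})/2$, which is positive.

For positive $x$ and $\Delta$ in a group algebra or a matrix algebra, define
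\[D(x,\Delta)=\int_0^1x^\theta\Delta x^{1-\theta}\,d\theta.\]
This is continuous and homogeneous of degree $1$ in $x$, and it depends on $\Delta$ only through its compression to the range of $x$. For $\epsilon>0$ and a nonzero real vector $v$, we have
\begin{align}
D(x_0+\epsilon x_1,\Delta)&=\epsilon D(x_1,\Delta)\quad\text{if }x_0x_1=0\text{ and }\Delta x_0=0,\label{eq:null}\\
D(vv^T,\Delta)&=\|v\|^{-2}\langle v,\Delta v\rangle\,vv^T.\label{eq:rankone}
\end{align}
For $1<p<\infty$, let $J_p(x)$ have coefficients $\operatorname{sgn}(x(g))|x(g)|^{p-1}$, and set
\[\F_p(x;s)=\langle J_p(x),D(x,\Delta_s)\rangle.\]
The argument for the following equivalence is that of \cite[Sections~2 and~3]{DO}.

\begin{lemma}\label{lem:criterion}
Let $1<p<\infty$. The pair $(G,p)$ is rate-monotonic if and only if $\F_p(x;s)\geq0$ for all $s\in G$ and all positive $x\in\R[G]$ with $x\pi=0$. This property passes to subgroups and quotients.
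\end{lemma}

\begin{proof}
The law at time $t$ minus the uniform law is the positive element $x=\exp(-t\sum_g\lambda_g\Delta_g)(e-\pi)$. Raising the rates of $s^{\pm1}$ adds a multiple $\alpha\Delta_s$ to the sum, and Duhamel's formula gives $\frac{d}{d\alpha}\|x\|_p^p=-pt\F_p(x;s)$. This proves sufficiency.

Conversely, suppose $\F_p(x;s)<0$. After adding a small multiple of $e-\pi$ to $x$, we may define $H=-\log(x+\pi)$. For large $c$, the symmetric rates $\lambda_g=c/|G|-H(g)$ are positive, and $\sum\lambda_g\Delta_g=H+c(e-\pi)$. Their centered law at time $1$ is $\exp(-c)x$, at which the derivative above is positive.

Extension by zero from a subgroup preserves $\F_p$. The embedding $gN\mapsto g\pi_N$ of $\R[G/N]$ into $\R[G]$ multiplies it by $|N|^{1-p}$. Both maps preserve the conditions on $x$, which proves the last assertion.
\end{proof}

Our negative results exploit the slow decay, as $r\to0$, of
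\[\Lambda(r)=\int_0^1r^{2\theta}\,d\theta=\frac{1-r^2}{\log(1/r^2)}.\]

\begin{lemma}\label{lem:two}
For $0<r<1$, the matrix $Y_r=\begin{pmatrix}1+r^4&r^3-r\\r^3-r&2r^2\end{pmatrix}$ is positive, and
\[D(Y_r,\diag(0,1))=r^2I-\frac{r\Lambda(r)}{1+r^2}\begin{pmatrix}2r&1-r^2\\1-r^2&-2r\end{pmatrix}.\]
After division by $r\Lambda(r)$, this converges to $-\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ as $r\to0$.
\end{lemma}

\begin{proof}
We have $Y_r=uu^T+r^2vv^T$ for the orthogonal vectors $u=(1,-r)^T$ and $v=(r,1)^T$. The second column of $Y_r^\theta$ is therefore $(1+r^2)^{\theta-1}(-ru+r^{2\theta}v)$. Multiply it by the transpose of the second column of $Y_r^{1-\theta}$, and integrate.
\end{proof}

\section{Rate-Monotonicity at Even Exponents}\label{sec:positive}

Throughout this section, $p$ is even and the irreducible complex representations of $G$ have degree at most $2$. Fix $s\in G$ and a positive $x\in\R[G]$. Write $\Delta=\Delta_s$, $\xi=x^{1/2}$, and $y=J_p(x)$. By the Schur product theorem, $y$ is positive.

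Each simple factor of $\R[G]$ is a matrix algebra of size at most $2$ over $\R$, $\mathbb C$, or $\mathbb H$. We can therefore split the unit of each factor into one or two minimal orthogonal projections $P_j$ so that $x=\sum_j\mu_jP_j$. Put $\xi_j=\mu_j^{1/2}P_j$. The left ideals $\mathcal H_j=\R[G]P_j$ are mutually orthogonal, and $\xi=\sum\xi_j$. By minimality, $P_j\Delta P_j=\delta_jP_j$ for some $\delta_j\in[0,2]$. Define
\[\omega_j=\langle y\xi_j,\xi_j\rangle\geq0\qquad\text{and}\qquad\eta_j=\langle y\xi_j,\Delta\xi_j\rangle.\]

\begin{lemma}\label{lem:means}
There is a set $S$ of indices, all from factors in which $\Delta$ is not scalar, such that
\[\F_p(x;s)\geq\sum_{j\in S}\delta_j\omega_j+\frac13\sum_{j\notin S}\eta_j.\]
\end{lemma}

\begin{proof}
A factor with a single index $j$ contributes $\eta_j=\delta_j\omega_j\geq0$ to $\F_p(x;s)$, and we leave $j$ out of $S$. A factor with indices $i,j$ contributes $u+Lv$, where
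\[u=\delta_i\omega_i+\delta_j\omega_j,\qquad v=2\tau(yP_i\Delta P_j),\qquad L=\int_0^1\mu_i^\theta\mu_j^{1-\theta}\,d\theta.\]
If $v>0$, the contribution is at least $u$, and we put $i$ and $j$ in $S$. Otherwise, we use Carlson's inequality \cite{Carlson}
\[L\leq\frac13\cdot\frac{\mu_i+\mu_j}2+\frac23\sqrt{\mu_i\mu_j}\]
together with the identities
\[u+\frac{\mu_i+\mu_j}2v=\eta_i+\eta_j,\qquad u+\sqrt{\mu_i\mu_j}\,v=\tau\big(y(\xi_i+\xi_j)\Delta(\xi_i+\xi_j)\big)\geq0.\]
Since $v\leq0$, they give $u+Lv\geq(\eta_i+\eta_j)/3$.
\end{proof}

The numbers $\eta_j$ may be negative, and we control them by convexity. For $\zeta\in\R[G]$, define
\[N(\zeta)=\frac1p\sum_{g\in G}\langle\xi,g\zeta\rangle^p=\frac1p\|\zeta\xi\|_p^p,\qquad R(\zeta)=N(\xi+\zeta)-N(\xi)-\langle y\xi,\zeta\rangle.\]
The function $N$ is convex with gradient $y\xi$ at $\xi$, so $R$ is convex and nonnegative. Since $N(\xi+\zeta)=N(g(\xi+\zeta))$, convexity also gives
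\begin{equation}\label{eq:convex}
R(\zeta)\geq\langle y\xi,(g-e)(\xi+\zeta)\rangle\qquad\text{for all }g\in G.
\end{equation}

For a tuple $\bj=(j_1,\ldots,j_p)$, put $\xi_\bj=\xi_{j_1}\otimes\cdots\otimes\xi_{j_p}$. For $H\leq G$, let $\Pi_H$ be the orthogonal projection onto the tensors fixed by the diagonal action of $H$, and put
\[W^H_\bj=|H|\,\|\Pi_H\xi_\bj\|^2=\sum_{h\in H}\prod_{i=1}^p\langle\xi_{j_i},h\xi_{j_i}\rangle.\]
For any numbers $a_j$ and any position $i$, we have
\begin{equation}\label{eq:marginal}
\sum_\bj W^G_\bj a_{j_i}=\sum_ja_j\omega_j.
\end{equation}
The next estimate is the main step, and its constant does not depend on $p$.

\begin{proposition}\label{prop:smooth}
Let $Z$ be a sign-central subgroup of index $k$. Let $\zeta=\sum\zeta_j$, where $\zeta_j\in\mathcal H_j$ satisfies $\|\xi_j+\zeta_j\|\leq\|\xi_j\|$ and $\langle\xi_j,\zeta_j\rangle=-a_j\|\xi_j\|^2$ with $a_j\in[0,2]$. Then
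\[R(\zeta/2)\leq\tfrac12\max\{2,\sqrt{2k}\}\sum_ja_j\omega_j.\]
\end{proposition}

\begin{proof}
Discard the indices with $\xi_j=0$. For $z\in Z$, the element $z+z^{-1}$ is central and self-adjoint, so it is a real scalar on $\mathcal H_j$. Hence, only one pair $\chi_j,\overline{\chi_j}$ of characters of $Z$ occurs in $\mathcal H_j$, and $z$ acts there as $\re\chi_j(z)+\operatorname{Im}\chi_j(z)I_j$. Here $I_j$ is an orthogonal complex structure if $\chi_j$ is not real, and $I_j=0$ otherwise. Each $g\in G$ either commutes with all the $I_j$ or anticommutes with all of them.

Write $\zeta_j=(-a_j+\phi_jI_j)\xi_j+\nu_j$ with $\nu_j\perp\xi_j,I_j\xi_j$, taking $\phi_j=0$ if $I_j=0$. Put $b_j=\|\nu_j\|/\|\xi_j\|$. The hypothesis says that $\phi_j^2+b_j^2\leq a_j(2-a_j)$. Split $a_j=a_j'+a_j''$ into nonnegative parts with $\phi_j^2\leq a_j'(2-a_j)$ and $b_j^2\leq a_j''(2-a_j)$. The vectors
\[\zeta_j'=(-a_j'+\phi_jI_j)\xi_j\qquad\text{and}\qquad\zeta_j''=-a_j''\xi_j+\nu_j\]
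then both satisfy the hypothesis, and $R(\zeta/2)\leq(R(\zeta')+R(\zeta''))/2$. It therefore suffices to prove the following two claims.

\smallskip
\noindent\emph{Claim 1: If all $\nu_j=0$, then $R(\zeta)\leq2\sum a_j\omega_j$.}
Let $\bar\zeta$ be obtained by negating every $\phi_j$. The operators $T_\pm=\bigotimes_i(1-a_{j_i}\pm\phi_{j_i}I_{j_i})$ are contractions, and $T_++T_-$ commutes with $G$. Thus,
\[N(\xi+\zeta)+N(\xi+\bar\zeta)=\frac{|G|}p\sum_\bj\langle\Pi_G\xi_\bj,(T_++T_-)\Pi_G\xi_\bj\rangle\leq2N(\xi).\]
It follows that $R(\zeta)\leq R(\zeta)+R(\bar\zeta)\leq-\langle y\xi,\zeta+\bar\zeta\rangle=2\sum a_j\omega_j$.

\smallskip
\noindent\emph{Claim 2: If all $\phi_j=0$, then $R(\zeta)\leq\sqrt{2k}\sum a_j\omega_j$.}
We have $R(\zeta)=\frac{|G|}p\sum_\bj\langle\Pi_G\xi_\bj,\Pi_Z\Psi_\bj\rangle$, where
\[\Psi_\bj=\bigotimes_i(\xi_{j_i}+\zeta_{j_i})-\Big(\xi_\bj+\sum_i\xi_{j_1}\otimes\cdots\otimes\zeta_{j_i}\otimes\cdots\otimes\xi_{j_p}\Big).\]
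Put $\alpha_\bj=\sum_ia_{j_i}$ and $\beta_\bj=\sum_{i\neq l}a_{j_i}a_{j_l}$. We first show that
\begin{equation}\label{eq:Psi}
\|\Psi_\bj\|^2\leq2\beta_\bj\|\xi_\bj\|^2.
\end{equation}
Normalize the $\xi_{j_i}$ to be unit vectors, and abbreviate $j_i$ to $i$. Expanding in orthogonal tensors shows that $\|\Psi_\bj\|^2$ is a polynomial in the $b_i^2$ with nonnegative coefficients, so we may assume $b_i^2=a_i(2-a_i)$. The two terms defining $\Psi_\bj$ then have squared norms $1$ and $1+\beta_\bj$. Their inner product is
\[\prod_i(1-a_i)+\sum_ia_i\prod_{h\neq i}(1-a_h)=1-\sum_{i<l}a_ia_l\prod_{h<l,\ h\neq i}(1-a_h)\geq1-\frac{\beta_\bj}2.\]
(Both sides of this polynomial identity give the probability of at most one success in independent trials when all $a_i\in[0,1]$.) This proves \eqref{eq:Psi}.

For $u,v$ in the span of $\xi_j$ and $\nu_j$, we have $\langle u,zv\rangle=\re\chi_j(z)\langle u,v\rangle$. Consequently, $\Pi_Z$ scales the norms of $\Psi_\bj$ and $\xi_\bj$ by the same factor. Two applications of the Cauchy--Schwarz inequality now give
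\[R(\zeta)\leq\frac{\sqrt{2k}}p\sum_\bj\sqrt{W_\bj^GW_\bj^Z\beta_\bj}\leq\frac{\sqrt{2k}}p\Big(\sum_\bj W_\bj^G\alpha_\bj\Big)^{1/2}\Big(\sum_\bj W_\bj^Z\frac{\beta_\bj}{\alpha_\bj}\Big)^{1/2},\]
where we omit tuples with $\alpha_\bj=0$. For any subgroup $H$, the formula $1/\alpha=\int_0^\infty\exp(-t\alpha)\,dt$ yields
\[\sum_\bj W_\bj^H\frac{\beta_\bj}{\alpha_\bj}=p(p-1)\int_0^\infty\sum_{h\in H}f_t(h)^{p-2}\big(\partial_tf_t(h)\big)^2\,dt,\qquad f_t(h)=\sum_j\exp(-ta_j)\langle\xi_j,h\xi_j\rangle.\]
Since $p$ is even, this expression can only increase when we replace $Z$ by $G$. As $\beta_\bj\leq\alpha_\bj^2$, we obtain $R(\zeta)\leq\frac{\sqrt{2k}}p\sum_\bj W_\bj^G\alpha_\bj$. The claim follows from \eqref{eq:marginal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $S$ be as in Lemma~\ref{lem:means}, and put $\zeta^\pm=\sum_{j\in S}(s^{\pm1}-e)\xi_j$. Apply \eqref{eq:convex} to $\zeta^\pm/2$ with $g=s^{\mp1}$, and average the two inequalities. The terms with $j\in S$ cancel, so
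\[-\sum_{j\notin S}\eta_j\leq\frac{R(\zeta^+/2)+R(\zeta^-/2)}2\leq3\sum_{j\in S}\delta_j\omega_j.\]
The second inequality is Proposition~\ref{prop:smooth} with $k\leq18$, where $a_j=\delta_j$ for $j\in S$ and $a_j=0$ otherwise. Hence $\F_p(x;s)\geq0$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $A=C_8^n$. A sign-central subgroup meets $A$ in a subgroup of exponent at most $4$, so $k(G)\geq2^n$.

Take $p=4$, and keep $S$ and $a_j$ as in the preceding proof. If $\zeta=\sum_{j\in S}\zeta_j$ and each $\xi_j+\zeta_j$ is fixed by $s$, then \eqref{eq:convex} with $g=s^{\pm1}$ gives $-\sum_{j\notin S}\eta_j\leq R(\zeta)$. It suffices to find such a $\zeta$ with $R(\zeta)\leq3\sum a_j\omega_j$. For $\chi\in\widehat A$, let $\rho_\chi$ be the induced representation, with $\rho_\chi(a)=\diag(\chi(a),\chi(a)^3)$.

First, suppose $s\in A$. Then $\rho_\chi(\Delta)$ is either scalar or has eigenvalues $1\pm1/\sqrt2$, so $\delta_j>1/4$ for $j\in S$. Take $\zeta_j=-\xi_j$. If $n_\bj\leq4$ counts the entries of $\bj$ in $S$, then \eqref{eq:marginal} gives
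\[R(\zeta)=\frac14\sum_\bj W_\bj^G\max\{n_\bj-1,0\}\leq\frac3{16}\sum_\bj W_\bj^Gn_\bj=\frac34\sum_{j\in S}\omega_j\leq3\sum_ja_j\omega_j.\]

Now suppose $s\notin A$. Then $s^2$ is central of order at most $2$, and we may take $\rho_\chi(s)=\left(\begin{smallmatrix}0&\chi(s^2)\\1&0\end{smallmatrix}\right)$. For $j\in S$, let $w_j$ be the part of $(s-e)P_j$ supported on $A$, and put $\zeta_j=w_j\xi_j$. Let $w_j=0$ for $j\notin S$. If $j\in S$ and $\rho_\chi(P_j)\neq0$, then $\chi(s^2)=1$, since $\rho_\chi(\Delta)$ is not scalar. Moreover, $\rho_\chi(P_j)=vv^*$ for a unit vector $v$, and
\[\rho_\chi(w_j)=\diag(z_1,z_2),\qquad z_1=\bar v_1(v_2-v_1),\quad z_2=\bar v_2(v_1-v_2).\]
Since $(1+z_1)v_1=(1+z_2)v_2$, the vector $\xi_j+\zeta_j$ is fixed by $s$. Put $\gamma=(1+\sqrt2)/2$, so that $\alpha^2+\alpha\beta\leq\gamma(\alpha^2+\beta^2)$ for real $\alpha,\beta$. Then $|1+z_k|\leq\gamma$ and $|z_1|^2+|z_2|^2=|v_1-v_2|^2=a_j$.

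Fourier expansion on the two cosets of $A$ gives
\[\sum_{g\in G}\prod_{i=1}^4f_i(g)=\frac1{2|A|^3}\sum_{\chi_1\chi_2\chi_3\chi_4=1}\ \sum_{k,l=1}^2\ \prod_{i=1}^4\rho_{\chi_i}(f_i)_{kl},\]
where the terms with $k=l$ give the sum over $A$. Write $X^i=\rho_{\chi_i}(\mu_{j_i}P_{j_i})$ and $\rho_{\chi_i}(w_{j_i})=\diag(z_1^i,z_2^i)$. Since $(\xi+\zeta)\xi=\sum_j(e+w_j)\mu_jP_j$, we obtain
\[R(\zeta)=\frac1{8|A|^3}\sum_\bj\sum_{\chi_1\chi_2\chi_3\chi_4=1}\sum_{k,l}\Big[\prod_i(1+z_k^i)-1-\sum_iz_k^i\Big]\prod_iX^i_{kl}.\]
The bracket equals $\sum_{i<i'}z_k^iz_k^{i'}\prod_{h>i'}(1+z_k^h)$. The sum over $k$ of its absolute value is therefore at most $\gamma^2\sum_{i<i'}\sqrt{a_{j_i}a_{j_{i'}}}$. Positivity of the $X^i$ gives $\sum_l\prod_i|X_{kl}^i|\leq\gamma(\prod_iX_{11}^i+\prod_iX_{22}^i)$. With $f=\sum_j\sqrt{a_j}\mu_jP_j$, we conclude that
\[R(\zeta)\leq\frac{3\gamma^3}2\sum_{a\in A}x(a)^2f(a)^2\leq\frac{3\gamma^3}2\sum_\bj W_\bj^G\sqrt{a_{j_1}a_{j_2}}\leq\frac{3\gamma^3}2\sum_ja_j\omega_j.\]
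The middle step extends the sum from $A$ to $G$, and the last uses the AM--GM inequality and \eqref{eq:marginal}. Since $\gamma^3<2$, the proof is complete.
\end{proof}

\section{A Counterexample to the Conjecture}\label{sec:example}

We perturb an element $x_0$ annihilated by $\Delta_s$. To second order, the $\ell^p$-norm becomes an $\ell^2$-norm with weight $|x_0|^{p-2}$. We choose this weight to emphasize a matrix entry whose absolute value grows with the rate of $s$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $G=W\times\langle c\rangle\times\langle c'\rangle$. Here $W=A\rtimes\langle b\rangle$, and $b$ interchanges the two factors of $A=(C_n\times C_2)^2$. The subgroup $A\times\langle c,c'\rangle$ is abelian of index $2$.

The cases $p=2,\infty$ are in \cite{LW}. The pair $(D_5,1)$ is not rate-monotonic (\cite{LW}; see also \cite[Remark~1.3]{DO}), and $D_5$ is a quotient of $G$. Lift the two offending rate collections uniformly over the fibers, and add a common rate to all elements of the kernel. As this rate tends to infinity, the $\ell^1$-distances converge to those on $D_5$. Thus, $(G,1)$ is not rate-monotonic.

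Now let $1<p<\infty$ with $p\neq2$. Put $M=2^{10}$, $r=M^{-2}$, and $Q=M^{1/(p-2)}$. Write the first factor of $A$ as $E\times\langle s\rangle$, where $E\cong C_n$. Let $V=\langle s,bsb\rangle$, a normal subgroup of order $4$, and let $K=EV$. Then $K\cap bKb=V$. For $i,j\in\{0,1\}$, define
\[F_{ij}=b^i\,\pi_{E\langle s\rangle}\,\frac{e-bsb}2\,b^j.\]
We have $sF_{ij}=(-1)^iF_{ij}$, $F_{ij}s=(-1)^jF_{ij}$, and $\pi_VF_{ij}=0$. It follows that the $F_{ij}$ are matrix units, with $F_{ij}^*=F_{ji}$. The coefficients of $F_{ij}$ are $\pm1/|K|$ on $b^iKb^j$ and zero elsewhere.

Define a positive element of $\R[W]$ by
\[w=\begin{cases}Q^{-1}\one_W+(1-Q^{-1})\big(e+(Q+1)b\big)\one_K\big(e+(Q+1)b\big)&\text{if }p>2,\\ Q\one_W+(1-Q)\one_A&\text{if }p<2.\end{cases}\]
Its coefficients are positive and constant on cosets of $V$. Let $c_{ij}$ be the average of $w(g)^{p-2}$ over $b^iKb^j$. We claim that
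\begin{equation}\label{eq:weights}
c_{00}\leq2,\qquad c_{01},c_{10}\geq M,\qquad c_{11}\leq M^4.
\end{equation}
This is immediate for $p<2$. For $p>2$, the coefficients of $w$ equal $1$ on $K\setminus V$ and are at least $Q$ on $Kb\cup bK$. All of them are at most $w(e)=1+(1-Q^{-1})(Q+1)^2\leq Q^4$. Since $[K:V]=n\geq M^4$, the claim follows.

Let $X=2\left(\begin{smallmatrix}1&r\\r&r^2\end{smallmatrix}\right)$. Let $Y=Y_r$ if $p>2$, and let $Y$ be $Y_r$ with its off-diagonal entries negated if $p<2$. With $\rho=\min\{Q,Q^{-1}\}$, put
\[x_0=w(e+\rho c)(e-c'),\qquad x_1=\sum_{i,j}F_{ij}\Big(X_{ij}\frac{e+c}2+Y_{ij}\frac{e-c}2\Big).\]
Both elements are positive and annihilated by $\pi$. Moreover, $\pi_V$ fixes $x_0$ and $J_p(x_0)$ and annihilates $x_1$ and $d=D(x_1,\Delta_s)$. No coefficient of $x_0$ vanishes, so \eqref{eq:null} and Taylor expansion give
\[\F_p(x_0+\epsilon x_1;s)=(p-1)\epsilon^2\sum_g|x_0(g)|^{p-2}x_1(g)d(g)+O(\epsilon^3).\]
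The weight is invariant under multiplication by $s$ on either side, so distinct $F_{ij}$ are orthogonal with respect to it. The sum is therefore a positive multiple of
\begin{equation}\label{eq:second}
\sum_{i,j}c_{ij}\big(T_{ij}^++\rho^{p-2}T_{ij}^-\big),\qquad T_{ij}^\pm=(X_{ij}\pm Y_{ij})(X'_{ij}\pm Y'_{ij}),
\end{equation}
where $X'=D(X,\diag(0,1))=\frac{r^2}{1+r^2}X$ and $Y'=D(Y,\diag(0,1))$.

Suppose $p>2$. Since $0.036<\Lambda(r)<0.0361$, Lemma~\ref{lem:two} gives $|T_{00}^\pm|\leq10r^2$, $|T_{11}^\pm|\leq5r^4$, and
\[T_{01}^+=r^2\big(2r^2-\Lambda(r)(1-r^2)\big)\leq-\frac{r^2}{28},\qquad T_{01}^-\leq3r^2(\Lambda(r)+2r^2)\leq\frac{r^2}9.\]
Here $\rho^{p-2}=1/M$ and $M^4r^2=1$. By \eqref{eq:weights}, the sum in \eqref{eq:second} is at most $(26-2M/29)r^2<0$.

If $p<2$, then $\rho^{p-2}=M$, and the sign change in $Y$ interchanges $T_{01}^+$ and $T_{01}^-$. The same bound applies after division by $M$. In both cases, $\F_p(x_0+\epsilon x_1;s)<0$ for small $\epsilon>0$, and Lemma~\ref{lem:criterion} finishes the proof.
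\end{proof}

\section{The Structure of Rate-Monotonic Groups}\label{sec:converse}

In this section, $p=2m\geq4$. We establish two obstructions to rate-monotonicity, one from fixed vectors and one from automorphisms of large defect.

\begin{lemma}\label{lem:fixed}
Suppose $(G,p)$ is rate-monotonic. Let $\rho$ be an irreducible complex representation, let $\rho(s)\neq I$, and put $H=\langle s\rangle$. Assume that the fixed space of $\rho(s)$ has dimension at least $3$, or that it has dimension $2$ and $\rho$ is not quaternionic. Then $|G|<72^2|H|^4$.
\end{lemma}

\begin{proof}
Let $M_n(\mathbb K)$ be the simple factor of $\R[G]$ belonging to $\rho$. The hypothesis says that $\Delta_s$ is nonzero there and has a kernel of dimension at least $2$ over $\mathbb K$. Choose orthonormal eigenvectors $f_1,f_2,f_3$ with eigenvalues $0,0,\delta$, where $\delta>0$, and let $E_{ij}$ be the associated matrix units. Put
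\[Q=\pi+E_{11}+E_{22},\qquad q=\pi_H-Q,\qquad\psi=E_{12}+E_{21}.\]
Both $Q$ and $q$ are projections.

Let $x_0\in q\R[G]q$ be positive, and let $x_1$ be a positive real combination of the $E_{ij}$. Divide $\F_p(x_0+\epsilon x_1;s)\geq0$ by $\epsilon$ and let $\epsilon\to0$. By \eqref{eq:null}, we get $\langle J_p(x_0),D(x_1,\Delta_s)\rangle\geq0$. Take $x_1$ to be $Y_r$ on the plane with basis $\pm f_1,(f_2+f_3)/\sqrt2$, and let $r\to0$. By Lemma~\ref{lem:two}, $J_p(x_0)$ is orthogonal to $\psi+E_{13}+E_{31}$. It is orthogonal to $E_{13}$ and $E_{31}$ because it is $H$-bi-invariant. Hence,
\begin{equation}\label{eq:vanish}
\langle J_p(x_0),\psi\rangle=0.
\end{equation}
This is a polynomial identity on a cone with nonempty interior, so it holds for all self-adjoint $x_0\in q\R[G]q$.

Choose $g$ maximizing $|\psi(g)|$, and let $\Omega=HgH\cup Hg^{-1}H$, a set on which $\psi$ is constant. Let $T$ be the orthogonal projection $a\mapsto a-(e-Q)a(e-Q)$ of $\R[G]$. We test \eqref{eq:vanish} on $x_0=q\one_\Omega q=\one_\Omega-u$, where $u=T\one_\Omega$. Since $n^2\dim_\R\mathbb K\leq|G|$, we have $\tau(E_{ii})=n\dim_\R\mathbb K/|G|\leq2|G|^{-1/2}$. Thus, $\|Th\|^2\leq2\tau(Q)\leq12|G|^{-1/2}$ for all $h\in G$, and
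\[|u(h)|=|\langle T\one_\Omega,Th\rangle|\leq24|H|^2|G|^{-1/2}.\]
If $|G|\geq72^2|H|^4$, then $\|u\|_\infty\leq1/3$ and $\|u\|^2=\langle u,\one_\Omega\rangle\leq|\Omega|/3$. This gives
\[|\langle J_p(x_0),\psi\rangle|\geq\|\psi\|_\infty|\Omega|\big((2/3)^{p-1}-(1/3)^{p-2}\big)>0,\]
contrary to \eqref{eq:vanish}.
\end{proof}

The group $A_4\times C_2^{13}$ has an involution with eigenvalues $1,1,-1$ in an irreducible representation of degree $3$. Its order exceeds $72^2\cdot2^4$, which justifies Remark~\ref{rem:limits}.

The second obstruction comes from a matrix model. Let $\mathbb Z_r=\mathbb Z/r\mathbb Z$ for finite $r\geq2$, and let $\mathbb Z_\infty=\mathbb Z$. For $v\colon\mathbb Z_r\to\R$, put $\Delta v(i)=v(i)-(v(i-1)+v(i+1))/2$.

\begin{lemma}\label{lem:model}
For each $2\leq r\leq\infty$, there are finitely supported positive real matrices $X^{(1)},X^{(2)}$ indexed by $\mathbb Z_r$ such that
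\[X=X^{(1)}+X^{(2)}\qquad\text{and}\qquad X'=D(X^{(1)},\Delta)+D(X^{(2)},\Delta)\]
satisfy $\sum_{i,j}(X_{ij})^{p-1}X'_{ij}<0$ for all sufficiently large even $p$.
\end{lemma}

\begin{proof}
It suffices to arrange that $X'_{00}<0$ and $X_{00}>|X_{ij}|$ for $(i,j)\neq(0,0)$. Let $e_0$ be the basis vector at $0$. For each $\epsilon\in(0,1)$, choose a finitely supported $h_\epsilon\colon\mathbb Z_r\to[0,1]$ that equals $1$ on $\{0,\pm1\}$ and satisfies $\langle h_\epsilon,\Delta h_\epsilon\rangle\leq\epsilon^2$. A constant works for finite $r$, and a wide trapezoid works for $r=\infty$. Note that $\langle h_\epsilon,\Delta e_0\rangle=0$.

Let $P$ and $P'$ be the orthogonal projections onto the spans of $\{h_\epsilon-\epsilon e_0\}$ and $\{h_\epsilon,e_0\}$, respectively. Then $z=Pe_0=c(h_\epsilon-\epsilon e_0)$ with $0<c\leq1$. Put $t=c\epsilon$ and $X^{(2)}=P+t^2(P'-P)$. We have
\[(X^{(2)})^\theta e_0=(1-t^{2\theta})z+t^{2\theta}e_0,\qquad\langle z,\Delta z\rangle\leq2t^2,\qquad\langle z,\Delta e_0\rangle=-t.\]
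Therefore, $D(X^{(2)},\Delta)_{00}\leq3t^2-2t(\Lambda(t)-t^2)$. Fix $\epsilon$ so small that this is negative.

Now let $X^{(1)}=vv^T$, where $v=Kh_{1/K^2}+K^{-1/2}e_0$ and $K>1$. By \eqref{eq:rankone}, we have $D(X^{(1)},\Delta)_{00}\leq2/K$. The entries of $X^{(1)}$ are nonnegative, and $X^{(1)}_{00}$ exceeds each of the others by at least $\sqrt K$. Any large $K$ will do.
\end{proof}

To place this model inside a group algebra, we need two positive elements that are nearly equal in $\ell^p$ but have disjoint Fourier supports.

\begin{lemma}\label{lem:riesz}
Fix $L\geq1$ and $\epsilon>0$. Let $\sigma$ be an automorphism of a finite abelian group $A$, and let $t\in A$. Suppose $\df(\sigma^j)$ is sufficiently large in terms of $p,L,\epsilon$ for all $1\leq j\leq L$. Then there are positive $\Phi_1,\Phi_2\in\R[A]$ with $\|\Phi_1\|_p=1$ such that, for $1\leq|j|\leq L$,
\begin{enumerate}
\item[(a)] $\Phi_1\Phi_2=0$, and $\Phi_\nu\,\sigma^j(\Phi_{\nu'})=0$ for all $\nu,\nu'\in\{1,2\}$;
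\item[(b)] $\|\Phi_1-\Phi_2\|_p\leq\epsilon$ and $\|t\Phi_1-\Phi_1\|_p\leq\epsilon$;
\item[(c)] $\sum_a|\Phi_1(a)\Phi_1(\sigma^ja)|^m\leq\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\kappa>0$. We first construct a positive $\Phi\in\R[A]$ with positive coefficients and $\|\Phi\|_p=1$ such that, for $1\leq j\leq L$,
\begin{equation}\label{eq:riesz}
\|t\Phi-\Phi\|_p\leq\kappa,\qquad\sum_a\Phi(a)^m\Phi(\sigma^ja)^m\leq\kappa,\qquad\frac1{|A|}\Big(\sum_a\Phi(a)^m\Big)^2\leq\kappa.
\end{equation}
We will choose an integer $n$ and then $\delta\in(0,1)$. By the pigeonhole principle, some set $\mathcal B\subseteq\widehat A$ of density at least $\delta/8$ has all its values at $t$ within $\delta$ of each other. Let $\chi$ be the quotient of two independent uniform elements of $\mathcal B$, and take independent copies $\chi_1,\ldots,\chi_n$. Before normalization, our element is the Riesz product
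\[\Phi(a)=\prod_{i=1}^n(2+\re\chi_i(a)).\]
Its Fourier coefficients are nonnegative, and $|\Phi(ta)/\Phi(a)-1|\leq(1+\delta)^n-1$.

The function $\varphi(a)=\mathbb E\chi(a)$ is nonnegative with sum $|A|/|\mathcal B|$, so it exceeds $1/4$ at no more than $32/\delta$ points. Unless $aa'$ or $a^{-1}a'$ is one of these points,
\[\mathbb E(\re\chi(a)-\re\chi(a'))^2\geq1-\varphi(aa')-\varphi(a^{-1}a')\geq\tfrac12.\]
In that case, $h(a,a')=\mathbb E[(2+\re\chi(a))^m(2+\re\chi(a'))^m]$ satisfies
\[h(a,a')\leq\frac{h(a,a)+h(a',a')}2-\frac14\leq\Big(1-\frac{3^{-p}}4\Big)\frac{h(a,a)+h(a',a')}2.\]
Let $a$ be uniform in $A$, and let $a'$ be either $\sigma^ja$ or an independent uniform element. If all the defects are at least $C$, then each of $aa'$ and $a^{-1}a'$ is uniform on a subgroup of order at least $C$. The exceptional event thus has probability at most $64/(\delta C)$. Take $n$th powers, use convexity and $\Phi\geq1$, and average over $(a,a')$ as well as the characters. We obtain
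\[\mathbb E[\Phi(a)^m\Phi(a')^m]\leq\Big(\Big(1-\frac{3^{-p}}4\Big)^n+\frac{64\cdot3^{pn}}{\delta C}\Big)\mathbb E[\Phi(a)^p].\]
Sum over the $L+1$ choices of $a'$. Taking $n$ large, then $\delta$ small, and then $C$ large, we find a realization that satisfies \eqref{eq:riesz} after normalization.

Next, let $\Sigma$ be the set of characters with $\widehat\Phi(\chi)>\widehat\Phi(\chi\circ\sigma^j)$ for all $1\leq|j|\leq L$. It is closed under complex conjugation and disjoint from its images under these powers of $\sigma$. Let $\Phi'$ be the part of $\Phi$ with Fourier support in $\Sigma$. We can write $\Phi-\Phi'$ as a sum of $2L$ real elements $\Theta_j$ with $0\leq\widehat\Theta_j(\chi)\leq\min\{\widehat\Phi(\chi),\widehat\Phi(\chi\circ\sigma^j)\}$. Comparing Fourier expansions term by term, as in the majorant argument, gives
\[\|\Theta_j\|_p^p\leq\sum_a\Phi(a)^m\Phi(\sigma^ja)^m\leq\kappa.\]

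Finally, assign the conjugate pairs in $\Sigma$ independently and uniformly to two classes. Let $\Phi_\nu$ be twice the part of $\Phi'$ in class $\nu$. Then (a) holds, and $\Phi_{1,2}=\Phi'\pm\Phi''$, where $\Phi''$ is a sum with random signs. Khintchine's inequality and $m\geq2$ yield
\[\mathbb E\|\Phi''\|_p^p\leq c_p|A|\Big(\frac{\|\Phi\|^2}{|A|}\Big)^m\leq\frac{c_p}{|A|}\Big(\sum_a\Phi(a)^m\Big)^2\leq c_p\kappa.\]
For some assignment, both $\Phi_\nu$ are therefore within $O_{p,L}(\kappa^{1/p})$ of $\Phi$ in $\ell^p$. Divide both by $\|\Phi_1\|_p$. For small $\kappa$, properties (b) and (c) follow from \eqref{eq:riesz} and H\"older's inequality.
\end{proof}

\begin{proposition}\label{prop:defect}
There is an $m_0$ such that each $m\geq m_0$ admits a constant $C$ with the following property. If $(G,2m)$ is rate-monotonic and $g\in G$ normalizes an abelian subgroup $A$, then the automorphism $\sigma(a)=gag^{-1}$ of $A$ has defect at most $C$.
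\end{proposition}

\begin{proof}
Let the matrices of Lemma~\ref{lem:model} for $r=\infty$ be supported on an interval $\mathcal I_\infty$, and put $L=2|\mathcal I_\infty|$. For finite $r$, put $\mathcal I_r=\{0,\ldots,r-1\}$. Choose $m_0\geq2$ so that the conclusion of that lemma holds for all even $p\geq2m_0$ and all $r\in\{2,\ldots,L,\infty\}$.

Fix $m\geq m_0$, and suppose there is a sequence of examples with $\df(\sigma)\to\infty$. By Lemma~\ref{lem:criterion}, we may always assume $G=\langle A,g\rangle$. Pass to a subsequence along which each $\df(\sigma^j)$ with $1\leq j\leq L$ is bounded or tends to infinity. Let $r\geq2$ be the least $j$ for which it is bounded, with $r=\infty$ if there is none.

Suppose $r$ is finite. Replacing $A$ by a $\sigma$-invariant subgroup of bounded index, we may assume that $\sigma^r$ is the identity or inversion. If it is inversion and $\{a:a^2=e\}$ has bounded index, we replace $A$ by that subgroup, on which $\sigma^r$ is the identity.

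We rule out the remaining possibility, in which $\sigma^r$ is inversion and this index tends to infinity. The fixed subgroup of $\sigma^j$ then has index tending to infinity for each $0<j<2r$, in $\widehat A$ as well as in $A$. The central subgroup $\langle g^{2r}\rangle$ meets $A$ in at most two elements. Some character of $A$ that is trivial on this intersection therefore has an orbit of size $2r$. It induces an irreducible representation of $G/\langle g^{2r}\rangle$ in which $g$ cyclically permutes a basis of size $2r$. This representation is not quaternionic, since the fixed space of $g$ is a line. The involution $g^r$ has a fixed space of dimension $r\geq2$. As $|A|\to\infty$, this contradicts Lemma~\ref{lem:fixed}.

Thus, for finite $r$, the element $t=g^r$ centralizes $A$. We may enlarge $A$ to contain $t$, which decreases no defect. For $r=\infty$, put $t=e$. Apply Lemma~\ref{lem:riesz} with $\epsilon\to0$ along the sequence, using $r-1$ in place of $L$ when $r$ is finite. Define
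\[x=\sum_{\nu=1}^2\sum_{i,j\in\mathcal I_r}X^{(\nu)}_{ij}\,g^i\Phi_\nu g^{-j}.\]
By (a), this element is positive and satisfies $x\pi=0$. Moreover, $x^\theta$ is obtained by replacing $X^{(\nu)}$ and $\Phi_\nu$ by their $\theta$th powers. Property (a) also gives
\[\Phi_\nu^\theta\,g^{-j}\Delta_gg^k\,\Phi_{\nu'}^{1-\theta}=\delta_{\nu\nu'}\Delta_{jk}\Phi_\nu\qquad(j,k\in\mathcal I_r),\]
except that for finite $r$ the terms that wrap around $\mathbb Z_r$ carry a factor $t^{\pm1}$. Put $F_{ij}=g^i\Phi_1g^{-j}$. By (b),
\[x=\sum_{i,j}X_{ij}F_{ij}+o(1)\qquad\text{and}\qquad D(x,\Delta_g)=\sum_{i,j}X'_{ij}F_{ij}+o(1)\]
in $\ell^p$.

Each $F_{ij}=\sigma^i(\Phi_1)g^{i-j}$ has $\ell^p$-norm $1$. Suppose $(i,j)\neq(k,l)$ and $F_{ij},F_{kl}$ are supported on the same coset of $A$. Then $(i-j)-(k-l)$ is $0$ or $\pm r$, so $i\neq k$. Properties (b) and (c) give $\sum_h|F_{ij}(h)F_{kl}(h)|^m=o(1)$. By H\"older's inequality, all mixed terms in the expansion of $\F_p(x;g)$ tend to zero. Hence,
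\[\F_p(x;g)\longrightarrow\sum_{i,j}(X_{ij})^{p-1}X'_{ij}<0,\]
which contradicts Lemma~\ref{lem:criterion}.
\end{proof}

To combine the two obstructions, we use the following facts about finite groups.
\begin{enumerate}
\item[(i)] For a prime $q$, a $q$-group with no subgroup $C_q^2$ is cyclic or generalized quaternion. Every nonabelian simple group contains $C_2^2$, by the theorems of Burnside, Feit--Thompson, and Brauer--Suzuki \cite{Gorenstein}.
\item[(ii)] The generalized Fitting subgroup $F^*(G)$, which is the central product of the Fitting subgroup $F(G)$ and the components of $G$, contains its own centralizer \cite[Section~31]{Aschbacher}.
\item[(iii)] A group has an abelian normal subgroup of index bounded in terms of $d$ if it has a faithful complex representation of degree $d$ (Jordan), or if all its irreducible degrees are at most $d$ (Isaacs--Passman). See \cite{IP} and \cite[Chapters~12 and~14]{Isaacs}.
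\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix $m\geq m_0$, and let $C\geq2$ be an integer as in Proposition~\ref{prop:defect}. Call $G$ \emph{good} if $(G,2m)$ is rate-monotonic. Subgroups and quotients of good groups are good. Below, ``bounded'' means bounded in terms of $m$.

We first show that good groups have bounded irreducible degrees. We may assume that $G$ has a faithful irreducible representation of degree $d$. Suppose $G$ contains $C_q^2$ for a prime $q\leq C$. Every character of $C_q^2$ is trivial on one of its $q+1$ subgroups of order $q$. Hence, some element of order $q$ has a fixed space of dimension at least $d/(q+1)$, and Lemma~\ref{lem:fixed} bounds $d$. In particular, by (i) and (iii), good nonabelian simple groups have bounded order.

Now suppose $G$ has no such subgroup. For $q\leq C$, its Sylow $q$-subgroups are cyclic or generalized quaternion. For $q>C$, they are abelian. Indeed, Proposition~\ref{prop:defect} forces a maximal abelian normal subgroup of such a Sylow subgroup to be central in it, and that subgroup is self-centralizing.

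Let $A$ be generated by the $C!$-th powers in $F(G)$. It is abelian, normal in $G$, and of bounded index in $F(G)$. The subgroup $Z$ of $C!$-th powers in $A$ also has bounded index, and it lies in every subgroup of $A$ of index at most $C$. By Proposition~\ref{prop:defect}, it is sign-central in $G$. Thus, its centralizer $G_1$ has index at most $2$.

Since $Z$ is central in $G_1$, the group $F(G_1/Z)=F(G_1)/Z$ has bounded order, and the components of $G_1/Z$ are the images of those of $G_1$. Each component of $G_1$ has noncyclic, hence generalized quaternion, Sylow $2$-subgroups. Two nonabelian subgroups of a generalized quaternion group cannot commute, so there is at most one component. Its simple quotient is good and so has bounded order. Therefore, $F^*(G_1/Z)$ has bounded order. By (ii), so does $G_1/Z$, and $d\leq[G:Z]$ is bounded.

Finally, let $G$ be any good group. By (iii), it has an abelian normal subgroup $A$ of bounded index. For each coset $gA$, Proposition~\ref{prop:defect} gives a subgroup of index at most $C$ in $A$ that $g$ centralizes or inverts. The intersection of these subgroups is sign-central and has bounded index in $G$.
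\end{proof}

\end{document}
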